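\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\bR}{\mathbf R}
\newcommand{\tR}{\widetilde{\mathbf R}}
\newcommand{\bM}{\mathbf M}
\newcommand{\vac}{\mathbf 1}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Hch}{H^{\mathrm{ch}}}

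\title[Chiral homology of quasi-lisse vertex algebras]{Isotropic Loci and the Chiral Homology of Quasi-lisse Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B69, 14H81, 17B63}
\keywords{Chiral homology, conformal blocks, quasi-lisse vertex algebras, symplectic leaves}

\begin{document}

\begin{abstract}
Let $V$ be a quasi-lisse vertex operator algebra of CFT type. We attach to $V$ a derived version of Zhu's $C_2$-algebra. If its homology is finitely generated in degrees at most $n$, we prove that the chiral homology of $V$, with arbitrary ordinary modules as coefficients, is finite-dimensional in degrees at most $n$ on every smooth projective curve. No condition on Poisson homology is needed. The hypothesis is empty for $n=0$. It follows from a finiteness condition on $\gr V$ which, for $n=1$, is the one introduced by van Ekeren and Heluani. It holds for all $n$ when the weight-one moment map of the associated variety is finite.
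\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\Sigma$ be a smooth connected projective complex curve, and let $V=\bigoplus_{\Delta\geq0}V_\Delta$ be a vertex operator algebra with $V_0=\C\vac$. Given $V$-modules $M_1,\dots,M_s$ placed at distinct points of $\Sigma$, Beilinson and Drinfeld \cite{BD} define the chiral homology groups
\[
\Hch_n(\Sigma,V;M_1,\dots,M_s),\qquad n\geq0.
\]
The group of degree zero is the space of coinvariants, dual to the space of conformal blocks. This paper studies when these groups are finite-dimensional.

Let $R_V=V/V_{(-2)}V$ be Zhu's Poisson algebra. One calls $V$ \emph{quasi-lisse} if $R_V$ is finitely generated and the variety $X_V=(\Spec R_V)_{\mathrm{red}}$ has finitely many symplectic leaves \cite{AK}. This class contains the $C_2$-cofinite algebras, for which $X_V$ is a point, and the admissible affine vertex algebras.

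In degree zero, finiteness is known in every genus for $C_2$-cofinite algebras \cite{AN,DGT}, and in genus one for quasi-lisse algebras \cite{AK}; see also \cite{AEL,SYZ}. Van Ekeren and Heluani \cite{EH1} proved that $\Hch_1$ of an elliptic curve is finite-dimensional under two assumptions. The first is that the Poisson homology $\mathrm{HP}_1(R_V)$ is finite-dimensional. The second is that the kernel of the surjection $JR_V\to\gr V$ from the jet algebra is finitely generated as a differential ideal. They posed the problem of extending this to higher degree and higher genus. Their paper \cite{EH2} relates an elliptic chiral complex to Poisson homology in all degrees, and the preprint \cite{Zue} states the degree-one theorem in arbitrary genus under the same two assumptions.

We give such an extension for quasi-lisse algebras, in all degrees and all genera, and with coefficients. We resolve $V$ by a freely generated dg vertex algebra $U$, and regard $U/U_{(-2)}U$ as a derived version of $R_V$. We say that $V$ is \emph{of type $\FP_n$} if the homology of this dg algebra is finitely generated over $R_V$ in degrees at most $n$; see Definition~\ref{def:FP}.

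\medskip
\noindent\textbf{Main theorem (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).}
\emph{Let $V$ be quasi-lisse and of type $\FP_n$. For every curve $\Sigma$ and all ordinary $V$-modules $M_1,\dots,M_s$, where $s\geq0$,}
\[
\dim \Hch_j(\Sigma,V;M_1,\dots,M_s)<\infty\qquad\text{for } j\leq n.
\]
\emph{A quasi-lisse algebra is of type $\FP_n$ in each of the following cases:}
\begin{enumerate}[(a)]
\item \emph{$n=0$;}
\item \emph{the Andr\'e--Quillen homology of $\gr V$ at its augmentation is finitely generated over $\C[\partial]$ in degrees at most $n$;}
\item \emph{$n$ is arbitrary, and $R_V$ is finite over the subalgebra generated by its weight-one part.}
\end{enumerate}
\medskip

For $n=1$, condition (b) is the second assumption of \cite{EH1}, and it holds for every classically free algebra. Condition (c) covers $C_2$-cofinite algebras, quasi-lisse affine algebras at noncritical level, and their tensor products. The modules need not be $C_1$-cofinite. We do not know whether every quasi-lisse algebra is of type $\FP_n$. Thus we do not decide whether the quasi-lisse condition alone suffices in positive degree, a question raised for $n=1$ in \cite{Zue}.

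The proof has two parts. First, we conjugate the vacuum module at one point by exponentials of $N$ modes, over the ring
\[
\Lambda_k=\C[x_1,\dots,x_N]/(x_1^k,\dots,x_N^k).
\]
This multiplies the dimension of chiral homology by $k^N$. Second, the classical limit of the conjugated complex is supported on a space of $K$-twisted sections of $X_V$, where $K$ is the canonical bundle. We show that this space is isotropic in a formal symplectic space of dimension $2N$; see Proposition~\ref{prop:isotropy}. The relevant part of the classical homology therefore has dimension $O(k^N)$, and the theorem follows by comparing the two counts.

The use of Hamiltonian vector fields to obtain finiteness from finitely many leaves is due to Etingof and Schedler \cite{ES}. Our count is a form of Bernstein's growth argument for holonomic modules; compare the finiteness theorems of \cite{KaSc}. The isotropy proof adapts the argument for Gaiotto's loci in Higgs moduli spaces \cite{Gai,Hit}, in its loop-group and \v Cech forms \cite{YLi,Bra}. There the target is smooth. Here it is singular, and we must first show that the symplectic forms of the leaves extend to resolutions; see Proposition~\ref{prop:canonical}.

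Section~\ref{sec:models} constructs free models, and Section~\ref{sec:criteria} proves the criteria (b) and (c). Sections~\ref{sec:cones} and~\ref{sec:isotropy} contain the Poisson geometry. Section~\ref{sec:classical} estimates the classical limit of the chiral complex. Section~\ref{sec:main} proves the main theorem.

\section{Free models and the derived $C_2$-algebra}\label{sec:models}

Throughout, \emph{degree} means homological degree and determines parity, and \emph{weight} means conformal weight. We write $T$ for the conformal vector and $\partial$ for the translation operator.

We consider Lie conformal superalgebras $L$ graded by non-negative degrees and weights, with two properties. The weight-zero part is spanned by a central element $\vac$ of degree zero. Moreover, $L$ contains a Virasoro element $T$ such that $T_{(0)}=\partial$ and $T_{(1)}$ is the weight operator. Let $U(L)$ be the enveloping vertex superalgebra, with $\vac$ identified with the vacuum. It has conformal vector $T$.

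If $\partial a=0$, then $a$ is central and so has weight zero. Hence the positive-weight part $L_+$ is a free $\C[\partial]$-module, say $L_+=\C[\partial]\otimes E$. By the PBW theorem, the ordered monomials
\begin{equation}\label{eq:PBW}
e^1_{(-n_1)}\cdots e^r_{(-n_r)}\vac,\qquad n_i\geq1,
\end{equation}
in a homogeneous basis of $E$ form a basis of $U(L)$. We shall often use the formula
\begin{equation}\label{eq:comm}
[a_{(m)},b_{(n)}]=\sum_{i\geq0}\binom mi (a_{(i)}b)_{(m+n-i)}.
\end{equation}

\begin{defin}
A \emph{free model} of $V$ is a vertex superalgebra $U=U(L)$, with a square-zero derivation $d$ of degree $-1$ and a quasi-isomorphism $U\to V$ of conformal dg vertex algebras.
\end{defin}

\begin{lem}\label{lem:model}
Every $V$ has a free model.
\end{lem}

\begin{proof}
We follow Tate's method of killing cycles. For algebras with non-negative weights locality is automatic, so they can be presented by generators and relations.

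Start with $L=V$, $d=0$ and the natural surjection $U(V)\to V$. Suppose that the kernel of $U(L)\to V$ has no homology in degrees less than $j$. For each nonzero homogeneous cycle $z$ of degree $j$ in this kernel, adjoin to $L$ a generator $e_z$ of degree $j+1$ and weight $\wt z>0$. Impose the relations $T_{(0)}e_z=\partial e_z$ and $T_{(1)}e_z=(\wt z)e_z$, and set equal to zero all elements of positive degree and weight at most zero. The resulting algebra $L'$ agrees with $L$ in degrees at most $j$.

Let $\epsilon$ be an odd parameter. The assignments $a\mapsto a+\epsilon\,da$ for $a\in L$, and $e_z\mapsto e_z+\epsilon z$, define a homomorphism $L'\to U(L')[\epsilon]$. Indeed, the relations involving $T$ hold in the target. The other relations hold because every $\epsilon$-component lies in the kernel of $U(L')\to V$, which has only positive weights. This homomorphism extends $d$ to $U(L')$, and $d^2=0$ because this holds on generators. The homology of the kernel in degree $j$ is now zero. Pass to the limit over $j$.
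\end{proof}

Let $G_lU$ be spanned by the monomials \eqref{eq:PBW} with $\sum\wt e^i\leq l$. This is Li's standard filtration \cite{Li,Ara}, and we call its index the \emph{order}. Modes of elements of $G_lU$ raise order by at most $l$, and non-negative modes raise it by at most $l-1$. An element of weight $\Delta$ has order at most $\Delta$. It follows that $d$ and the operators $L_m$, $m\geq-1$, preserve the filtration.

For a commutative dg algebra $R$, let $JR$ be its jet algebra, and let $\gamma:R\to JR[[z]]$ be the universal arc. The PBW theorem gives
\[
\gr U=J\tR,\qquad \tR:=U/U_{(-2)}U=\Sym E.
\]
Elements of $\tR$ of weight $\Delta$ are primary and have order $\Delta$. The algebra $\tR$ is a dg Poisson algebra, with $\{a,b\}=a_{(0)}b$, and $H_0(\tR)=R_V$.

\begin{defin}\label{def:FP}
We say that $V$ is \emph{of type $\FP_n$} if $R_V$ is finitely generated and, for some free model, $H_j(\tR)$ is a finitely generated $R_V$-module for all $j\leq n$.
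\end{defin}

Let $W=\bigoplus_jW_j$ be the homology of $E$ for the linear part of $d$. The usual minimal model argument, by induction on the weight, writes $\tR$ as the tensor product of a minimal dg algebra $\bR=\Sym W$ and the symmetric algebra of an acyclic complex. We obtain weight-preserving quasi-isomorphisms of dg algebras
\begin{equation}\label{eq:retract}
\bR\xrightarrow{\ \iota\ }\tR\xrightarrow{\ \varpi\ }\bR,\qquad \varpi\iota=\mathrm{id}.
\end{equation}

\begin{lem}\label{lem:FP}
The conditions of Definition~\ref{def:FP} hold for a given free model if and only if $\dim W_j<\infty$ for all $j\leq n$.
\end{lem}

\begin{proof}
If these spaces are finite-dimensional, then $\bR$ is finite over the noetherian ring $\Sym W_0$ in each degree $j\leq n$.

Conversely, $W_0$ is the space of minimal generators of $R_V$. For $1\leq j\leq n$, let $\bR'$ be the subalgebra generated by $W_0,\dots,W_{j-1}$. By induction, the outer terms of the exact sequence
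\[
H_j(\bR)\to H_j(\bR/\bR')\to H_{j-1}(\bR')
\]
are finite over $\Sym W_0$. By minimality, the fibre of the middle term at the origin is $W_j$.
\end{proof}

\section{Two finiteness criteria}\label{sec:criteria}

\subsection*{The classical condition}

Let $\gr V$ be the associated graded algebra for the standard filtration. Let $Q_j(\gr V)$ be its Andr\'e--Quillen homology at the augmentation, that is, the $j$-th homology of the indecomposables of a free commutative resolution. It is a $\C[\partial]$-module.

Suppose that $R_V$ is finitely generated, and write $\gr V=JA/I$ with $A$ a finitely generated polynomial ring. If $\mathfrak m\subset JA$ is the augmentation ideal, then $Q_1$ and $Q_0$ are the kernel and cokernel of $I/\mathfrak mI\to\mathfrak m/\mathfrak m^2$. Thus $Q_0$ is finitely generated over $\C[\partial]$. The same holds for $Q_1$ exactly when the kernel of $JR_V\to\gr V$ is a finitely generated differential ideal.

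\begin{prop}\label{prop:classical-criterion}
If $Q_j(\gr V)$ is finitely generated over $\C[\partial]$ for all $j\leq n$, then $V$ is of type $\FP_n$.
\end{prop}

\begin{proof}
We repeat the construction of Lemma~\ref{lem:model} with an auxiliary increasing filtration $G'$ on $L$. We require that $G'_0=\C\vac$, that $(G'_l)_{(i)}G'_m\subset G'_{l+m-1}$ for $i\geq0$, and that $\partial$ preserve $G'$ and be injective on $\gr'L_+$. The induced filtration on $U(L)$ satisfies
\[
\gr'U(L)=\Sym(\gr'L_+),
\]
and $\partial$ is injective on the positive-weight part of this algebra.

On $L=V$ take the standard filtration. A vector of positive weight in $\gr V$ killed by $\partial$ would generate a finite-dimensional module over $\langle L_{-1},L_0,L_1\rangle$, which would contain negative weights. So the requirements hold.

When passing from $L$ to $L'$, place $e_z$ in the same filtration step as $z$. Take the smallest $\partial$-stable filtration satisfying the condition on brackets. Then saturate it, by declaring $a\in G'_l$ whenever some $\partial^ia$ lies in $G'_l$. Sesquilinearity and skew-symmetry show that the condition on brackets survives, and nothing changes in degrees at most $j$. The differential is filtered, by the Leibniz rule and the injectivity of $\partial$.

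Suppose that the kernel of $\gr'U(L)\to\gr V$ has no homology in degrees less than $j$. Then each of its homogeneous cycles of degree $j$ is the symbol of a cycle $z$, and is killed by the symbol of $e_z$. In the limit, $\gr'U$ is therefore a free resolution of $\gr V$, and $H_j(\gr'L_+)=Q_j(\gr V)$. The exact sequence
\[
0\to\gr'L_+\xrightarrow{\ \partial\ }\gr'L_+\to\gr'E\to0
\]
shows that $H_j(\gr'E)$ is finite-dimensional for $j\leq n$. Hence so is $W_j=H_j(E)$.
\end{proof}

\subsection*{Finite moment maps}

In the rest of this section $V$ is quasi-lisse, and $R_V$ is finite over the subalgebra generated by its weight-one part. For $a\in V_\Delta$ put $a_m=a_{(m+\Delta-1)}$.

\begin{lem}\label{lem:algebraic}
Let $\lambda$ be a vector in a weak $V$-module. Assume that $a_m\lambda=0$ for all $a\in V_\Delta$ and $m\geq\Delta>0$. Then $\lambda$ is killed by a nonzero polynomial in $L_0$.
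\end{lem}

\begin{proof}
We first show that $[T]$ is algebraic in Zhu's algebra $A(V)$. A finitely generated Poisson $R_V$-module has a finite filtration by Poisson submodules whose quotients are torsion-free over rings $R_V/\mathfrak p$, with $\mathfrak p$ a Poisson prime. To construct it, repeatedly take the annihilator of a maximal associated prime. Since $R_V/\mathfrak p$ has a dense leaf, its rational Casimirs are constant. Hence the Poisson invariants in such a quotient have dimension at most its rank.

Now $\gr A(V)$ is a Poisson quotient of $R_V$; see \cite[Section~4]{AK}. It follows that the centre of $A(V)$ is finite-dimensional. Thus $h_0([T])=0$ for some nonzero polynomial $h_0$.

Next let $M(m)$ be the span of the vectors $a^1_{m_1}\cdots a^r_{m_r}\lambda$ with $\sum m_i=m$, filtered by $\sum\wt a^i$. The symbols of the modes generate a commutative graded ring $\mathcal C$, over which $\bigoplus_m\gr M(m)$ is cyclic. The formula $a\mapsto\sum_ma_mz^{-m}$ defines a ring homomorphism $R_V\to\mathcal C((z))$, and it sends elements of weight one into $\mathcal C[[z]]$. By integrality, all polar coefficients are nilpotent. A finite set of generators of $R_V$ has only finitely many polar coefficients. Therefore $M(m)=0$ for large $m$.

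Let $\Omega_l$ consist of the vectors killed by all products of modes with $\sum m_i>l$. We have shown that $\lambda\in\Omega_l$ for some $l$. The space $\Omega_0$ is an $A(V)$-module \cite{DLM}, so it is killed by $h_0(L_0)$. If $h_i(L_0)$ kills $\Omega_i$ for $i<l$, then $\prod_{i=1}^lh_{l-i}(L_0-i)$ maps $\Omega_l$ into $\Omega_0$. The lemma follows by induction.
\end{proof}

\begin{prop}\label{prop:moment-criterion}
Under these assumptions, $V$ is of type $\FP_n$ for every $n$.
\end{prop}

\begin{proof}
Fix a free model $U$. We prove that $\dim W_j<\infty$ by induction, the case $j=0$ being clear.

Give the mode $e_{(m)}$ of an element $e\in E$ the \emph{length} $-2m-1$. Let $F^l\subset U$ be spanned by the monomials \eqref{eq:PBW} of length at least $l$. By \eqref{eq:comm}, the length of a commutator exceeds the sum of the two lengths. The normally ordered product formula then shows that, for $b\in F^l$, the mode $b_{(m)}$ raises length by at least $l-2m-2$. Thus $d$ preserves $F$, and
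\[
\gr_FU=\Sym(\C[\partial]\otimes E)
\]
with the linear differential. Its homology is $\Sym(\C[\partial]\otimes W)$.

By induction, $H_{j-1}(F^l/F^{l+1})$ is finite-dimensional for each $l$. Hence, for every $l\geq2$, the map
\begin{equation}\label{eq:lift}
H_j(U/F^l)\to H_j(U/F^2)=W_j
\end{equation}
has finite-dimensional cokernel. In a fixed weight the source vanishes for large $l$. So each weight space of $W_j$ is finite-dimensional.

Consider the complex $\varinjlim_l(U/F^l)^*$, formed with full duals. Each of its vectors is killed by the transpose of $b_{(m)}$ for $m\ll0$. The contragredient formula \cite[Section~5.2]{FHL}, in which $a_m$ acts up to sign by the transpose of $\sum_i(L_1^ia)_{-m}/i!$, therefore makes it a dg weak $U$-module. Its cohomology
\[
\mathcal D=\varinjlim_lH_j(U/F^l)^*
\]
is a weak $V$-module.

Suppose that $W_j$ is infinite-dimensional, and choose $\lambda\in W_j^*$ with infinitely many nonzero weight components. By \eqref{eq:lift}, no nonzero polynomial in $L_0$ kills the image of $\lambda$ in $\mathcal D$. On the other hand, if $b$ has positive weight and $m<0$, then $b_{(m)}F^1\subset F^2$. So $\lambda$ satisfies the hypothesis of Lemma~\ref{lem:algebraic}, a contradiction.
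\end{proof}

\section{Poisson cones with finitely many leaves}\label{sec:cones}

By a \emph{Poisson cone} we mean $\Spec R$, where $R=\bigoplus_{\Delta\geq0}R_\Delta$ is a finitely generated Poisson algebra with $R_0=\C$, with bracket of weight $-1$, and with finitely many leaves. The leaves are algebraic and $\C^\times$-stable, and the irreducible Poisson subvarieties are their closures \cite{BG}. The vertex is a leaf. The symplectic form $\omega_S$ of a leaf $S$ has weight one. The normalization of $\overline S$ is Poisson \cite{Kal} and finite over $\overline S$, so it is again a Poisson cone.

\begin{prop}\label{prop:canonical}
A normal Poisson cone $Y$ is klt. Consequently, the symplectic form of its open leaf extends to every resolution.
\end{prop}

\begin{proof}
The second assertion follows from the first by \cite[Theorem~1.4]{GKKP}. We argue by induction on $\dim Y$. The complement of the open leaf has codimension at least two, so the top power of the symplectic form trivializes $K_Y$.

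Near a point of a leaf $S$ there is an analytic Poisson decomposition $Y\simeq S\times(Z,o)$ by \cite[Theorem~A.1]{KS}. Put $\dim Z=2m$. Let $\varepsilon$ be the Euler field of $Y$, and let $\varepsilon_s$ be its $Z$-component along $\{s\}\times Z$. The Poisson bivector and the symplectic form of $Z$ satisfy
\begin{equation}\label{eq:euler}
\mathcal L_{\varepsilon_s}\pi_Z=-\pi_Z,\qquad \mathcal L_{\varepsilon_s}\omega_Z^m=m\,\omega_Z^m.
\end{equation}
In particular $\varepsilon_s$ fixes $o$, the only zero-dimensional leaf of $Z$.

\emph{Step 1: $Y$ is log canonical.} Otherwise, let $\mu:Y'\to Y$ be the log canonical modification \cite[Theorem~1.1]{OX}. Its reduced exceptional divisor $D=\sum D_i$ is nonzero, the pair $(Y',D)$ is log canonical, and $K_{Y'}+D$ is $\mu$-ample. The variety $Y'$ is the relative log canonical model of any log resolution. It is therefore compatible with local analytic isomorphisms and with smooth factors, and vector fields on $Y$ lift to vector fields tangent to $D$.

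For sufficiently divisible $q$, the sheaf $\mathfrak a=\mu_*\cO(q(K_{Y'}+D))$ is a homogeneous ideal of $\cO(qK_Y)=\cO_Y$. It generates the invertible ideal
\[
\mathfrak a\,\cO_{Y'}=\cO\Bigl(-q\sum a_iD_i\Bigr),
\]
where $-a_i\leq0$ is the log discrepancy of $D_i$.

The image of $D_i$ is Poisson, so it is the closure of a leaf $S$, with $m>0$. Locally over $S$ we have $Y'=S\times Z'$ and $D_i=S\times F$, with $F$ projective. By adjunction \cite[Chapter~4]{Kol}, the normalization of $F$, with its different, is a log canonical pair with ample log canonical class. Such a pair has finite automorphism group \cite[Proposition~5.5]{KP}. Hence $\varepsilon_s$ vanishes on $F$.

At a general point of $F$, with local equation $t$, we can therefore write $\varepsilon_s=c\,t\partial_t+t\theta$, where $c$ is a function on $F$ and $\theta$ is a logarithmic vector field. The second identity in \eqref{eq:euler} gives $-a_ic=m$. Thus $a_i>0$ and $c=-m/a_i$. If $\pi_Z$ has order $\kappa$ along $F$ as a logarithmic bivector, the first identity gives $c\kappa=-1$. Therefore $\kappa>0$. In particular, the Poisson bivector of $Y'$ is logarithmic at the generic point of every component of $D$.

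Fix $D_i$ and $S$, and let $\widetilde D\to D_i$ be a functorial resolution. By induction, $\omega_S$ extends to a resolution of $\overline S$. Its pull-back $\sigma$ to $\widetilde D$ is then regular in codimension one, hence regular. The fibre of $\widetilde D$ over the vertex is projective, so it contains a $\C^\times$-fixed point $b$.

Choose $f\in\mathfrak a$, homogeneous of weight $w\geq0$, which generates $\mathfrak a\cO_{Y'}$ at the image of $b$. On the open set where $f$ generates, the derivation
\[
\eta=f^{-1}\{f,\cdot\}
\]
is regular in codimension one and logarithmic along $D$. It is thus regular and tangent to $D_i$, and it lifts to $\widetilde D$ near $b$.

In a product chart as above write $f=f_0t^{qa_i}$. Along $D_i$, the field $\eta$ projects to the Hamiltonian field of $\log f_0$ on $S$, and $\varepsilon$ is the Euler field of the factor $S$. The equation $\varepsilon f=wf$ gives $\varepsilon f_0=(w+qm)f_0$ on $D_i$. Hence
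\[
\sigma(\eta,\varepsilon)=\pm(w+qm)
\]
is a nonzero constant. This is impossible, because $\varepsilon$ vanishes at $b$.

\emph{Step 2: $Y$ is klt.} Otherwise, choose $S$ dense in a component of the non-klt locus, which is a union of leaves. Then $Z$ is log canonical, and $o$ is its only non-klt point. On a functorial log resolution of $Z$, the form $\omega_Z^m$ has simple poles along a nonempty divisor over $o$, and no other poles.

Its iterated residue along a minimal stratum of this divisor is a nonzero holomorphic top form $\beta$ on a projective manifold. By \eqref{eq:euler}, we have $m\beta=\mathcal L_{\varepsilon_s}\beta$. So $\beta$ is exact, which contradicts Hodge theory.
\end{proof}

\begin{cor}\label{cor:regular}
Let $\Spec R$ be a Poisson cone, let $A$ be a normal noetherian $\C$-domain, and let $\delta_1,\delta_2$ be derivations of $A$. Let $\varphi:R\to A$ send the generic point into the leaf $S$, and put
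\[
\Omega(\varphi)=\omega_S(\delta_1\varphi,\delta_2\varphi)\in\operatorname{Frac}A.
\]
Then $\Omega(\varphi)\in A$. If $\mathfrak p$ is a prime of height one which is stable under $\delta_1,\delta_2$ and contains $\varphi(R_+)$, then $\Omega(\varphi)\in\mathfrak p$.
\end{cor}

\begin{proof}
We may assume that $S$ is not the vertex. Choose a projective equivariant resolution of $\overline S$ which is an isomorphism over $S$, and whose fibre over the vertex has smooth components. For every prime $\mathfrak p$ of height one, $\Spec A_{\mathfrak p}$ lifts to the resolution, where $\omega_S$ is regular. This proves the first assertion.

In the second case the closed point lands in a component of the fibre over the vertex. The group $\C^\times$ acts trivially on the holomorphic forms of this projective manifold, whereas $\omega_S$ has weight one. So $\omega_S$ restricts to zero there.
\end{proof}

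\section{The isotropy of the locus of admissible sections}\label{sec:isotropy}

From now on $V$ is quasi-lisse and $R=R_V$. Fix distinct points $p_1,\dots,p_s$ of $\Sigma$. Choose further distinct points $p,q_1,\dots,q_r$, with $r\geq1$, such that $K$ has a nowhere-vanishing section $\alpha$ on the complement $\Sigma^\circ$ of all these points. At each puncture fix a formal coordinate $z$.

Fix a finite set of homogeneous generators of $R$ of positive weight. Choose a positive integer $m_0$ larger than the degree of $K(p_1+\dots+p_s)^{\Delta}$ for each of their weights $\Delta$. Let $(f_j,m_j)$, $1\leq j\leq N$, run through all pairs consisting of a generator and an integer between $1$ and $m_0$. Put $\Delta_j=\wt f_j$ and
\begin{equation}\label{eq:flow}
\Phi=e^{\tau_1\{f_1,\cdot\}}\circ\cdots\circ e^{\tau_N\{f_N,\cdot\}}:R\to R[[\tau_1,\dots,\tau_N]].
\end{equation}
We always substitute $\tau_j=x_jz^{-m_j}$.

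\begin{defin}
Let $B$ be a $\C[x_1,\dots,x_N]$-algebra in which the $x_j$ are nilpotent. An \emph{admissible section} over $B$ is a graded homomorphism
\[
\varphi:R\to\bigoplus_\Delta H^0(\Sigma^\circ,K^\Delta)\otimes B
\]
whose Laurent expansions, in the frames $dz^\Delta$, satisfy the following conditions:
\begin{enumerate}[(i)]
\item at each $p_i$, one has $z^\Delta\varphi(a)\in zB[[z]]$ for $a\in R_\Delta$ and $\Delta>0$;
\item at each $q_i$, the map $\varphi$ takes values in $B[[z]]$;
\item at $p$, one has $\varphi=\psi\circ\Phi$ for a homomorphism $\psi:R\to B[[z]]$.
\end{enumerate}
\end{defin}

Since $\Phi$ is invertible, $\psi$ is determined by $\varphi$.

\begin{prop}\label{prop:isotropy}
Let $(B,\mathfrak m)$ be a complete noetherian local $\C[[x]]$-algebra with residue field $\C$. Suppose given compatible admissible sections $\varphi$ over the rings $B/\mathfrak m^k$. Assume that the Laurent coefficients of $\varphi(R_+)$ generate the maximal ideal of $B/(x)$. Then $\dim B\leq N$.
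\end{prop}

\begin{proof}
Let $\psi_j$ be the composite of $\psi$ with the first $j$ factors of \eqref{eq:flow}, and set
\[
\xi_j=\Res_p z^{-m_j}\psi_j(f_j)\,dz\in\mathfrak m.
\]
Modulo $(x)$, these are the first $m_0$ Taylor coefficients at $p$ of the sections $\varphi(f_j)$. By the choice of $m_0$, the map $\varphi$ vanishes on $R_+$ modulo $(x,\xi)$. Hence $B$ is a quotient of $\C[[x,\xi]]$.

We may assume that $B$ is a domain of positive dimension. Its module of $\C$-derivations has rank $\dim B$, and a derivation is determined by its values on $x$ and $\xi$. It therefore suffices to prove the isotropy relation
\begin{equation}\label{eq:isotropy}
\sum_j(\delta_1\xi_j\,\delta_2x_j-\delta_2\xi_j\,\delta_1x_j)=0
\end{equation}
for all derivations $\delta_1,\delta_2$ of $B$.

Let $\cO$ be the completed local ring of the normalized blow-up of $\mathfrak m$ at the generic point of an exceptional divisor. It is a discrete valuation ring containing $B$, with uniformizer $t$ and $\mathfrak m\subset t\cO$. After multiplication by nonzero elements of $B$, the $\delta_i$ extend to $\cO$. Consider the rings
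\[
\cO[[z]],\qquad \cO\langle\Sigma^\circ\rangle=\varprojlim(\cO/t^k)\otimes\C[\Sigma^\circ],\qquad \cO\{\!\{z\}\!\}=\varprojlim(\cO/t^k)((z)).
\]
They are regular noetherian domains, the first two embed in the third, and the $\delta_i$ act on them coefficientwise.

Passing to the limit and using the frame $\alpha$, we obtain $\varphi^\alpha:R\to\cO\langle\Sigma^\circ\rangle$. Let $S$ be the leaf containing the image of the generic point. Poisson primes are homogeneous and stable under Hamiltonian flows. So the expansions of $\varphi$ at the punctures, and all the $\psi_j$, have the same generic leaf $S$.

By Corollary~\ref{cor:regular}, the form $\Omega(\varphi^\alpha)\alpha$ has its coefficient in $\cO\langle\Sigma^\circ\rangle$, so its residues sum to zero. Since $\omega_S$ has weight one, its expansion at each puncture is $\Omega(\varphi)\,dz$.

At $q_i$ the residue is zero by the same corollary. At $p_i$, apply its second assertion to the arc $a\mapsto z^{\wt a}\varphi(a)$ and the prime $(z)$. This gives $z\,\Omega(\varphi)\in z\cO[[z]]$, so the residue is again zero. Thus $\Res_p\Omega(\psi_N)\,dz=0$. We also have $\Omega(\psi_0)\in\cO[[z]]$.

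The formal Hamiltonian flow $\phi$ of a function $f$ on $S$, with time $\tau$, satisfies
\[
\phi^*\omega_S=\omega_S\pm df\wedge d\tau,
\]
with a sign depending only on conventions. We may evaluate this identity at $(\psi_{j-1},\tau_j)$ with $f=f_j$. To see this, choose $h\in\C[\overline S]$, not killed by $\psi_{j-1}$ or $\psi_j$, such that $h\omega_S$ comes from a K\"ahler form on $\overline S$ and $h$ kills the torsion K\"ahler forms. After multiplication by $h^2\phi^*h$, the identity is one between power series in $\tau$ with K\"ahler coefficients. These converge $t$-adically.

It follows that
\[
\Omega(\psi_j)-\Omega(\psi_{j-1})=\pm z^{-m_j}\bigl(\delta_1\psi_j(f_j)\,\delta_2x_j-\delta_2\psi_j(f_j)\,\delta_1x_j\bigr).
\]
Summing over $j$ and taking residues gives \eqref{eq:isotropy}.
\end{proof}

\section{The chiral complex and its classical limit}\label{sec:classical}

Let $\mathcal V$ be a quasi-conformal dg vertex algebra, and let $M$ be a collection of dg modules at the punctures, all in non-negative degrees. We write $C(\mathcal V;M)$ for the chiral chain complex with coefficients. We use the following facts from \cite[Sections~4.2, 4.4 and 4.8]{BD}.

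\begin{enumerate}[label=(C\arabic*)]
\item The complex is functorial in $(\mathcal V,M)$, is exact in each module, preserves quasi-isomorphisms, and has no homology in negative degrees. Adding a point which carries the vacuum module does not change its homology.
\item Compatible exhaustive filtrations on $\mathcal V$ and $M$, non-negative on $\mathcal V$ and bounded below on $M$, induce a bounded-below exhaustive filtration on the complex. Its associated graded is $C(\gr\mathcal V;\gr M)$.
\item The chiral homology of an enveloping algebra is Lie algebra homology. For $\mathcal V=J\bR$, with differentials ignored, the Lie algebra is the abelian superalgebra
\[
\Gamma=\bigoplus_\Delta W^\Delta\otimes H^0(\Sigma^\circ,K^{1-\Delta}),
\]
where $W^\Delta$ is the part of weight $\Delta$. It acts on the tensor product of the modules by sums of residues. In particular, if this tensor product is free over $\Sym\Gamma$, then $C(J\bR;M)$ is quasi-isomorphic to the complex of coinvariants.
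\end{enumerate}

Assume now that $V$ is of type $\FP_n$, and fix a free model $U=U(L)$ as in Definition~\ref{def:FP}.

\subsection*{Induced modules}

Recall that a module is \emph{ordinary} if $L_0$ acts semisimply, with finite-dimensional eigenspaces, and with spectrum bounded below in each class modulo $\mathbb Z$. For a positively graded algebra $A$, let $J^0A=JA\otimes_A\C$ be the algebra of arcs through the vertex. It is a module over the vertex algebra $JA$, with fields $a(z)=z^{-\wt a}\gamma(a)$.

\begin{lem}\label{lem:induced}
Let $M$ be a simple ordinary $V$-module, with lowest weight space $M_{\mathrm{top}}$. There is a filtered dg $U$-module $\bM$ in non-negative degrees, with a surjection $\bM\to M$, such that
\[
\gr\bM=J^0\tR\otimes M_{\mathrm{top}}.
\]
Moreover, $H_j(\bM)$ is an ordinary $V$-module for $j\leq n$.
\end{lem}

\begin{proof}
The modes $a_m$ with $a\in L$ and $m\geq0$ act on $M_{\mathrm{top}}$ through $V$. Let $\bM$ be the module induced from $M_{\mathrm{top}}$ to the Lie superalgebra of all modes of $L$. It is a $U$-module with lowest weight space $M_{\mathrm{top}}$, and it maps onto $M$.

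For $m\geq0$ the mode $(da)_m$ kills $M_{\mathrm{top}}\subset\bM$, because $da$ acts as zero on $M$. Let $a\in U$ act on $\bM[\epsilon]$ through $a+\epsilon\,da$. The inclusion of $M_{\mathrm{top}}$ then extends to a module map $\bM\to\bM[\epsilon]$, whose $\epsilon$-component is the required differential.

Filter $\bM$ by the sum of the weights of the fields applied to $M_{\mathrm{top}}$. The PBW theorem gives the stated associated graded. It is quasi-isomorphic to $J^0\bR\otimes M_{\mathrm{top}}$. By Lemma~\ref{lem:FP}, this has finite-dimensional $L_0$-eigenspaces in degrees at most $n$.
\end{proof}

\subsection*{The conjugated vacuum module}

Lift each $f_j$ to an element of $U$ of degree zero and weight $\Delta_j$, denoted by the same letter. Formula \eqref{eq:flow} then also defines a homomorphism of dg algebras $\Phi:\tR\to\tR[[\tau]]$. On $U\otimes\Lambda_k$ consider the operator
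\[
g=e^{x_1(f_1)_{(-m_1)}}\cdots e^{x_N(f_N)_{(-m_N)}}.
\]
Let $U^{(k)}$ be $U\otimes\Lambda_k$, with $a\in U$ acting by $g\,a(z)\,g^{-1}$. Give $x_j$ the order $1-\Delta_j$.

\begin{lem}\label{lem:twist}
The map $g:U\otimes\Lambda_k\to U^{(k)}$ is an isomorphism of dg $U$-modules which raises order by at most $Nk$. The module $U^{(k)}$ is filtered. Its associated graded is $J\tR\otimes\Lambda_k$, on which $a\in\tR$ acts by the field $\gamma(\Phi a)$.
\end{lem}

\begin{proof}
Each operator $x_j(f_j)_{(-m_j)}$ commutes with $d$, raises order by at most one, and has vanishing $k$-th power. This proves the first assertion. By \eqref{eq:comm},
\[
[(f_j)_{(-m_j)},a(z)]=\sum_{i\geq0}\binom{-m_j}{i}z^{-m_j-i}\bigl((f_j)_{(i)}a\bigr)(z).
\]
The order of $(f_j)_{(i)}a$ exceeds that of $a$ by at most $\Delta_j-1$, and $x_j$ compensates for this. So the conjugated action is filtered. If $a$ has weight $\Delta$, then $(f_j)_{(i)}a$ has order at most $\Delta+\Delta_j-1-i$. Only the term $i=0$ survives in the associated graded, and it is $z^{-m_j}\{f_j,a\}(z)$.
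\end{proof}

\subsection*{The growth estimate}

\begin{lem}\label{lem:koszul}
Let $A$ be a noetherian local ring, and let $t_1,\dots,t_l$ lie in its maximal ideal. Let $H$ be a finite $A$-module of dimension at most $e$, with $H/(t)H$ of finite length. Then the Koszul homology $H_\bullet(t_1^k,\dots,t_l^k;H)$ has length $O(k^e)$.
\end{lem}

\begin{proof}
We use induction on $l$, the case $l=0$ being clear. The length is subadditive in $H$, so we may take $H=A/\mathfrak p$. If $t_1\in\mathfrak p$, the homology consists of two copies of $H_\bullet(t_2^k,\dots,t_l^k;H)$. Otherwise it equals $H_\bullet(t_2^k,\dots,t_l^k;H/t_1^kH)$. The module $H/t_1^kH$ is filtered by $k$ copies of $H/t_1H$, which has dimension at most $e-1$.
\end{proof}

Let $M_1,\dots,M_s$ be simple ordinary modules. Let $C_k$ be the filtered chiral complex of $U$ with $\bM_i$ at $p_i$, with $U^{(k)}$ at $p$, and with $U$ at each $q_i$.

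\begin{prop}\label{prop:growth}
There is a constant $c_0$ such that, for all $k\geq1$, the part of $H_n(\gr C_k)$ of order at most $(N+1)k$ has dimension at most $c_0k^N$.
\end{prop}

\begin{proof}
We omit the finite-dimensional factors $(M_i)_{\mathrm{top}}$. All replacements below preserve the grading by order.

\emph{Step 1: passage to the minimal model.} Restrict the modules along the map $\iota$ of \eqref{eq:retract}, and then apply $\varpi$ to them. Both operations are quasi-isomorphisms. By (C1) and (C2), we may replace $\gr C_k$ by the chiral complex of $J\bR$ with the following modules: $J^0\bR$ at each $p_i$, the vacuum $J\bR$ at each $q_i$, and $J\bR\otimes\Lambda_k$ at $p$. The fields at $p$ are $\gamma(\varpi\Phi\iota\,a)$, and they reduce to $\gamma(a)$ modulo $(x)$.

Let $P$ be the algebra $J\bR$, regarded as a module with fields $z^{-2\wt a}\gamma(a)$. Setting the polar coefficients equal to zero gives a surjection from $P$ onto the vacuum module. Choose a minimal relative model
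\[
P\otimes\Sym W'\xrightarrow{\ \sim\ }J\bR.
\]
Here $W'$ is the space of polar coefficients of the generators $W$, shifted up by one degree. It is finite-dimensional in degrees at most $n$. We use this model at each $q_i$.

\emph{Step 2: the coinvariants.} The tensor product of the modules is now a free commutative algebra $\Sym\mathsf E\otimes\Lambda_k$, and $\Gamma$ acts by multiplication. Modulo $(x)$, the action is given by a linear map $\Gamma\to\mathsf E$. In weight $\Delta$, this is $W^\Delta$ tensored with the principal part map for the line bundle
\[
K^{1-\Delta}\Bigl(-(\Delta-1)\sum p_i-2\Delta\sum q_i\Bigr).
\]
This bundle has negative degree. So the map is injective, and its cokernel consists of the corresponding groups $H^1$ and the copies of $W'$.

Choose a complement $\mathsf H$ to its image, spanned by generators. It has positive order, and it is finite-dimensional in degrees at most $n$. Since $(x)$ is nilpotent, the tensor product is freely generated over $\Lambda_k$ by $\mathsf H$ and the image of $\Gamma$. By (C3), the complex $\gr C_k$ is quasi-isomorphic to the dg algebra of coinvariants
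\[
\cK_k=\Sym\mathsf H\otimes\Lambda_k.
\]

\emph{Step 3: the support.} Let $y_1,\dots,y_l$ be the chosen basis of $\mathsf H_0$, and put $A=\C[[x,y]]$. The differentials of the $\cK_k$ are compatible as $k$ varies. In degrees at most $n$ these algebras have finite rank over $\C[y]\otimes\Lambda_k$. Passing to the limit on generators therefore defines a dg algebra
\[
\cK=\Sym(\mathsf H_1\oplus\dots\oplus\mathsf H_{n+1})\otimes A.
\]
For $j\leq n$, the homology $H_j(\cK)$ is a finite module over $B=H_0(\cK)$.

In $H_0(\cK_k)$, the fields of $W_0$ at the punctures are orthogonal to the degree-zero part of $\Gamma$. By Serre duality they are the expansions of sections over $\Sigma^\circ$. The fields of boundaries vanish, and $\varpi\Phi\iota$ induces $\Phi$ on $H_0(\bR)=R$. We thus obtain compatible admissible sections over the rings $H_0(\cK_k)$, and hence over the Artinian quotients of $B$.

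Modulo $(x)$, the Laurent coefficients of $\varphi(R_+)$ have positive order and include all the $y_i$. Proposition~\ref{prop:isotropy} now gives
\begin{equation}\label{eq:dim}
\dim H_j(\cK)\leq N\qquad(j\leq n),
\end{equation}
where $\dim$ denotes Krull dimension.

\emph{Step 4: the count.} Put $c=2+\sum\Delta_j$. Every monomial of $\cK_k$ divisible by some $y_i^{ck}$ has order at least
\[
ck-k\sum(\Delta_j-1)=(N+2)k.
\]
So the space to be estimated embeds in $H_n(\cK\otimes_AA/I_k)$, where $I_k$ is generated by the $x_j^k$ and the $y_i^{ck}$. Since $\cK$ is a complex of free modules, the length of this group is at most
\[
\sum_{j=0}^n\operatorname{length}\Tor^A_{n-j}\bigl(H_j(\cK),A/I_k\bigr).
\]
These Tor groups are Koszul homology groups for the $k$-th powers of the regular sequence $(x,y^c)$. By \eqref{eq:dim} and Lemma~\ref{lem:koszul}, the sum is $O(k^N)$.
\end{proof}

\section{Finite-dimensionality of chiral homology}\label{sec:main}

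We first treat the induced modules.

\begin{prop}\label{prop:induced-finite}
The space $H=H_n(C(U;\bM_1,\dots,\bM_s))$ is finite-dimensional.
\end{prop}

\begin{proof}
Insert the vacuum at $p$ and at the $q_i$. Let $G_lH\subset H$ consist of the classes represented by cycles of order at most $l$. By Lemma~\ref{lem:twist}, the operator $g$ induces an isomorphism
\[
H\otimes\Lambda_k\simeq H_n(C_k).
\]
The $x_j$ have non-positive order, so this isomorphism maps $G_lH\otimes\Lambda_k$ into $G_{l+Nk}H_n(C_k)$.

The filtration on $C_k$ is bounded below. Hence the dimension of $G_{l+Nk}H_n(C_k)$ is at most that of the part of $H_n(\gr C_k)$ of order at most $l+Nk$. For $k\geq\max(l,1)$, Proposition~\ref{prop:growth} gives
\[
k^N\dim G_lH\leq c_0k^N.
\]
The constant $c_0$ does not depend on $l$. Therefore $\dim H\leq c_0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $V$ be a quasi-lisse vertex operator algebra of CFT type and of type $\FP_n$. Let $M_1,\dots,M_s$ be ordinary modules at distinct points of a smooth connected projective curve $\Sigma$. Then
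\[
\dim\Hch_j(\Sigma,V;M_1,\dots,M_s)<\infty\qquad\text{for all }j\leq n.
\]
\end{thm}

\begin{proof}
We use induction on $n$, so we may assume the result in degrees less than $n$ for all ordinary modules.

There are only finitely many simple ordinary $V$-modules \cite[Section~4]{AK}. Every nonzero subquotient of an ordinary module contains a vector whose weight is the lowest weight of one of them. Since weight spaces are finite-dimensional, ordinary modules have finite length. By exactness we may therefore assume that the $M_i$ are simple.

By (C1), we may compute with $U$ in place of $V$. Replace the $M_i$ by the $\bM_i$, one at a time. At each step, the cokernel of the induced map on $H_n$ embeds in $H_{n-1}$ of a chiral complex in which the kernel of $\bM_i\to M_i$ is placed at $p_i$.

All coefficients of this last complex lie in non-negative degrees. By Lemma~\ref{lem:induced}, they have ordinary homology in degrees less than $n$. Filter them by their canonical truncations, which are dg $U$-submodules. The induction hypothesis and (C1) then show that this group $H_{n-1}$ is finite-dimensional; for $n=0$ it vanishes. Thus
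\[
H_n(C(U;\bM_1,\dots,\bM_s))\to\Hch_n(\Sigma,V;M_1,\dots,M_s)
\]
has finite-dimensional cokernel. Its source is finite-dimensional by Proposition~\ref{prop:induced-finite}.
\end{proof}

\begin{cor}\label{cor:main}
Let $V$ be quasi-lisse of CFT type. On every smooth connected projective curve, and with any ordinary modules as coefficients, the following hold.
\begin{enumerate}[(a)]
\item The space of coinvariants is finite-dimensional.
\item If $Q_j(\gr V)$ is finitely generated over $\C[\partial]$ for $j\leq n$, then $\Hch_j$ is finite-dimensional for $j\leq n$. In particular, $\Hch_1$ is finite-dimensional if the kernel of $JR_V\to\gr V$ is a finitely generated differential ideal.
\item If $R_V$ is finite over the subalgebra generated by its weight-one part, then $\Hch_j$ is finite-dimensional for every $j$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:model}, every quasi-lisse algebra is of type $\FP_0$. For (b) and (c), combine Theorem~\ref{thm:main} with Propositions~\ref{prop:classical-criterion} and~\ref{prop:moment-criterion}.
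\end{proof}

\begin{rmk}
The support estimate of Proposition~\ref{prop:isotropy} holds for every quasi-lisse algebra. The condition $\FP_n$ enters only through the finiteness of $W_0,\dots,W_n$, in Lemma~\ref{lem:induced} and Proposition~\ref{prop:growth}. It does not involve the curve or the modules.
\end{rmk}

\end{document}
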